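\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amssymb,booktabs}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\renewcommand{\L}{\mathbb L}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ree}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1.}\ }
\allowdisplaybreaks

\begin{document}
\title[The leading constant in the Chebotarev theorem]{A smaller leading constant in the Chebotarev density theorem under GRH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
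Under GRH, the normalized error term in the Chebotarev theorem for a Galois extension $\L/\K$ is known to be at most $(\frac{n_\L}{8\pi}+o(1))\sqrt x\log^2x$. We lower this constant for every extension and every conjugacy class, with a bound which is uniform in all the data. For abelian fields, $\Q$ included, $\frac1{8\pi}$ becomes $\frac{0.99}{8\pi}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}
We begin with the notation. The degree of a number field $\K$ is $n_\K$, the absolute value of its discriminant is $\Delta_\K$, and the degree of its maximal subfield abelian over $\Q$ is $n_\K^{\rm ab}$. Let $\L/\K$ be a Galois extension with group $G$ and let $C$ be a conjugacy class of $G$. We fix $g\in C$ and call $\E$ its fixed field.

The function $\pi_C(x)$ counts the unramified primes $\mathfrak p$ of $\K$ with $\mathrm N\mathfrak p\le x$ whose Frobenius lies in $C$. The function $\psi_C(x)$ is the sum of $\log\mathrm N\mathfrak p$ over the unramified prime powers $\mathfrak p^j$ of norm at most $x$ for which the $j$th power of the Frobenius lies in $C$. Its variant $\psi(C;x)$ also includes the ramified prime powers, weighted by the proportion of the corresponding coset of the inertia group which lies in $C$. Throughout, $\cE(x)$ stands for either of
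\[
\frac{|G|}{|C|}\psi_C(x)-x,\qquad \frac{|G|}{|C|}\psi(C;x)-x ,
\]
and GRH is the Riemann hypothesis for all Dedekind zeta functions.

Lagarias and Odlyzko~\cite{LO} bounded $\cE(x)$ under GRH up to an absolute constant. For $\L=\Q$, Schoenfeld~\cite{Sch} obtained $|\cE(x)|\le\frac1{8\pi}\sqrt x\log^2x$ for $x\ge73.2$. Greni\'e and Molteni~\cite[Th.~1.1]{GM} reached the same constant in general:
\begin{equation}\label{eq:GM}
|\cE(x)|\le\sqrt x\Big[\Big(\frac{\log x}{2\pi}+2\Big)\log\Delta_\L+\Big(\frac{\log^2x}{8\pi}+2\Big)n_\L\Big]\qquad\forall x\ge1 .
\end{equation}
They also point out that the secondary terms can be improved for large $x$. For $\Q$, sharper secondary terms follow from the work of Lee and Nosal~\cite{LN} and of Chirre and Helfgott~\cite{CH}. All these arguments apply the triangle inequality to the sum on zeros, and so they leave the leading constant unchanged. Our main result lowers it in every case.

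\begin{theorem}\label{th:1.1}
Assume GRH. There is an absolute constant $x_0$ such that, for every $\L/\K$, every $C$ and every $x\ge x_0$,
\[
|\cE(x)|\le\sqrt x\Big[\frac{\log x}{2\pi}\log\Delta_\L+\frac{\log^2x}{8\pi}\Big(n_\L-\frac1{150\,\nu_\E}\Big)\Big],
\qquad \nu_\E:=n_\E+\frac{3\log\Delta_\E}{\log x}.
\]
\end{theorem}

The saving is larger when Dirichlet $L$-functions can be split off from the Hecke $L$-functions of $\L/\E$.

\begin{theorem}\label{th:1.2}
Assume GRH. Suppose that $\E/\Q$ is Galois or has a solvable Galois closure. Then, for $x$ large enough in terms of $\L$,
\[
|\cE(x)|\le\Big(n_\L-\frac{n_\L^{\rm ab}}{100}\Big)\frac{\sqrt x\log^2x}{8\pi}.
\]
In particular, $|\cE(x)|\le\frac{0.99}{8\pi}n_\L\sqrt x\log^2x$ for large $x$ whenever $\L/\Q$ is abelian.
\end{theorem}

Both results carry over to the counting function.

\begin{corollary}\label{cor:1.3}
Assume GRH. Then
\[
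\limsup_{x\to\infty}\frac1{\sqrt x\log x}\Big|\frac{|G|}{|C|}\pi_C(x)-\int_2^x\frac{\dd y}{\log y}\Big|\le\frac{n_\L-\kappa}{8\pi}
\]
with $\kappa=1/(150n_\E)$. Under the hypothesis of Theorem~\ref{th:1.2} one can take $\kappa=n_\L^{\rm ab}/100$.
\end{corollary}

One would like to prove $\cE(x)=o(\sqrt x\log^2x)$. For $\Q$ this follows from suitable forms of the pair correlation conjecture~\cite{GaMu,HB}. We do not obtain it, nor do we obtain a saving proportional to $n_\L$ for general fields. We have not computed $x_0$, so \eqref{eq:GM} remains the bound to use for small $x$.

The proof of \eqref{eq:GM} needs GRH only for $\zeta_\L$. We also use it for the cyclotomic extensions of $\E$ in Theorem~\ref{th:1.1}, and for those of $\Q$ in Theorem~\ref{th:1.2}. For abelian $\L$ only Dirichlet $L$-functions are therefore involved. Proofs of GRH in that case have recently been announced, see~\cite{Liu}; we keep it as a hypothesis.

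\smallskip
The strategy is to find cancellation in $\sum_{\gamma\asymp T}x^{i\gamma}$ for $x^{2/5}<T<x^{1/2}$. In this range the Landau--Gonek formula~\cite{Go} gives nothing. However, if the summand is multiplied by the factor $\omega(\gamma)$ from the functional equation of Riemann's $\zeta$, the explicit formula produces exponential sums with a monomial phase, and these can be estimated. We construct functions $F_1,F_2$, each equal to $\omega$ times a short exponential polynomial, for which $x^{i\gamma}F_1$, $x^{i\gamma}F_2$ and $x^{i\gamma}F_1F_2$ have small sums. Thus $x^{i\gamma}$ may be replaced by $x^{i\gamma}(1-F_1)(1-F_2)$. The pole of $\zeta_\E$ forces $F_i$ to correlate with the zeros, so that $|1-F_i|^2$ has mean less than $1$.

Several ingredients are borrowed. Sums of $\omega(\gamma)y^{i\gamma}$ on the zeros of $\zeta$ are studied by Durkan, Hughes and Pearce-Crump~\cite{DHP}, and Lemmas~\ref{lem:explicit} and~\ref{lem:phase} give a smoothed formula of the same kind. The evaluation of the correlation through Gauss sums follows Conrey, Ghosh and Gonek~\cite{CGG}. The deepest exponential sum estimate we use is due to Robert and Sargos~\cite{RS}.

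\section{Facts}\label{sec:2}
From now on GRH is assumed. Non-trivial zeros are written $\rho=\frac12+i\gamma$ and are counted with multiplicity. We put $e(y):=e^{2\pi iy}$ and $W:=\log\Delta_\L+n_\L\log x$.

We have $\zeta_\L(z)=\prod_\phi L(z,\phi)$, where $\phi$ runs over the characters of the cyclic group $\Gal(\L/\E)$. Let $Z$ be the multiset of non-trivial zeros of $\zeta_\L$, and set $\theta_\rho:=\bar\phi(g)$ when $\rho$ comes from the factor $L(z,\phi)$. By \cite[(4.3) and Lemmas 3.3, 3.5, 3.10]{GM}, for $x\ge2$,
\begin{equation}\label{eq:smooth}
\frac{|G|}{|C|}\int_0^x\psi(C;y)\dd y=\frac{x^2}2-\sum_{\rho\in Z}\theta_\rho\frac{x^{\rho+1}}{\rho(\rho+1)}+R(x),\qquad R'(x)\ll W .
\end{equation}
By \cite[(3.13)]{GM}, for $t\ge1$,
\begin{equation}\label{eq:count}
\#\{\rho\in Z:|\gamma|\le t\}=\frac t\pi\log\Big(\Delta_\L\Big(\frac t{2\pi e}\Big)^{n_\L}\Big)+O(\log\Delta_\L+n_\L\log2t).
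\end{equation}
The implied constants in both formulas are absolute.

We shall work with a function $\cL(z)$ of degree $n$ and conductor $Q$, together with a primitive Dirichlet character $\chi$ modulo $q$, in one of two cases:
\begin{itemize}
\item[(I)] $\cL=\zeta_\E$, with $n=n_\E$, $Q=\Delta_\E$, $q=1$ and $\chi=1$;
\item[(II)] $\cL=L(\cdot,\chi)$, with $n=1$ and $Q=q$.
\end{itemize}
Write $-\cL'/\cL(z)=\sum_k\Lambda_\cL(k)k^{-z}$, so that $|\Lambda_\cL(k)|\le n\Lambda(k)$. Suppose that $\hat h(\xi):=\int h(t)e^{-it\xi}\dd t$ is smooth with compact support. The explicit formula \cite[Th.~5.12]{IK} reads
\begin{equation}\label{eq:weil}
2\pi\sum_\gamma h(\gamma)=\int h(t)\Omega(t)\dd t-\sum_k\frac{\Lambda_\cL(k)\hat h(\log k)+\overline{\Lambda_\cL(k)}\hat h(-\log k)}{\sqrt k},
\end{equation}
with $2\pi(h(i/2)+h(-i/2))$ added on the right if $\cL$ has a pole. Here $\Omega$ comes from the conductor and the gamma factors. Stirling's formula gives $\Omega(t)\ll\log Q+n\log(|t|+2)$. For $t\ge1$ it gives $\Omega(t)=\log Q+n\log t+O(n)$ and $\Omega^{(j)}(t)\ll_j nt^{-j}$ for $j\ge1$.

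We write $m\sim M$ for $M\le m<2M$. Let $X>0$ and let $I\subseteq[M,2M]$ be an interval. The Kusmin--Landau inequality and the second derivative test \cite[Ths.~2.1, 2.2]{GK} give
\begin{equation}\label{eq:vdc}
\sum_{m\in I,\ m\equiv r\ (\mathrm{mod}\ q)}e(XM/m)\ll_q X^{1/2}+M/X .
\end{equation}
Let $c_1,c_2,c_3$ be fixed reals with $c_1c_2c_3(c_3-1)\ne0$, let $X>1$, and let $|\alpha|,|\beta|\le1$. Robert and Sargos \cite[Th.~1]{RS} proved that
\begin{multline}\label{eq:RS}
\sum_{h\sim H}\sum_{k\sim K}\sum_{m\sim M}\alpha(h,k)\beta(m)\,e\Big(X\frac{h^{c_1}k^{c_2}m^{c_3}}{H^{c_1}K^{c_2}M^{c_3}}\Big)\\
\ll_\eps(HKM)^{1+\eps}\Big(\Big(\frac X{HKM^2}\Big)^{1/4}+\frac1{(HK)^{1/4}}+\frac1{M^{1/2}}+\frac1{X^{1/2}}\Big).
\end{multline}
Vaughan's identity \cite[\S13.4]{IK} states that, on the integers larger than $Y$,
\begin{equation}\label{eq:vaughan}
\Lambda=\mu_{\le Y}*\log-\mu_{\le Y}*\Lambda_{\le Y}*1+\mu_{>Y}*\Lambda_{>Y}*1 .
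\end{equation}

Lastly, let $\mathcal H$ be a subgroup of a finite group $\mathcal G$. If $\mathcal H$ is trivial (Brauer~\cite{Br}), or if $\mathcal G$ is solvable (Uchida~\cite{Uc}, van der Waall~\cite{vdW}), then
\begin{equation}\label{eq:brauer}
\mathrm{Ind}_{\mathcal H}^{\mathcal G}1-1\ \text{ is a non-negative rational combination of monomial characters.}
\end{equation}

\section{Preliminary estimates}\label{sec:3}
\subsection{Reduction to a sum on zeros}
The first lemma is standard; compare \cite[\S4]{GM} and \cite{LN}.

\begin{lemma}\label{lem:reduce}
Let $x$ be large and $T_0:=\sqrt x/\log x$. With absolute implied constants and sums on $Z$,
\begin{gather}
\cE(x)=-\sqrt x\sum_{1<|\gamma|\le T_0}\theta_\rho\frac{x^{i\gamma}}{i\gamma}+O(\sqrt x\,W),\label{eq:trunc}\\
\sum_{1<|\gamma|\le T_0}\frac1{|\gamma|}\le\frac{\log x}{2\pi}\log\Delta_\L+\frac{\log^2x}{8\pi}n_\L-\frac{W\log\log x}{4\pi}+O(W).\label{eq:trivial}
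\end{gather}
\end{lemma}
\begin{proof}
Since $\psi(C;\cdot)$ is non-decreasing, $\psi(C;x)$ lies between the two means $h^{-1}\int_x^{x+h}\psi(C;y)\dd y$ with $h=\pm x/T_0$. We compute them by \eqref{eq:smooth}. The quotient
\[
\frac{(x+h)^{\rho+1}-x^{\rho+1}}{h\rho(\rho+1)}
\]
is $x^\rho/\rho+O(\sqrt x/T_0)$ by Taylor's formula, and is also $O(\sqrt x\,T_0/\gamma^2)$. Use the first estimate for $|\gamma|\le T_0$ and the second otherwise. By \eqref{eq:count} the errors total $O(\sqrt xW)$. The same bound covers $h/2$, $R'$, the zeros with $|\gamma|\le1$, and the replacement of $1/\rho$ by $1/(i\gamma)$. This proves \eqref{eq:trunc} for $\psi(C;x)$.

If $r$ primes of $\K$ ramify in $\L$, then $0\le\psi(C;x)-\psi_C(x)\le r\log x$. Each of them divides the relative discriminant to order at least $|G|/2$, so $|G|r\ll\log\Delta_\L$. Hence \eqref{eq:trunc} also holds for $\psi_C(x)$.

By \eqref{eq:count} and partial summation, the sum in \eqref{eq:trivial} is at most $\frac1\pi\log\Delta_\L\log T_0+\frac{n_\L}{2\pi}\log^2T_0+O(W)$. We conclude with $\log^2T_0\le\frac12\log x\log T_0$ and $\log T_0=\frac12\log x-\log\log x$.
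\end{proof}

\subsection{A twisted explicit formula}
The following conventions hold until the end of Section~\ref{sec:4}. Fix a smooth $w\ge0$ supported in $[1,2]$ with $\int w=1$. Let $T\to\infty$ and set
\[
\nu:=n+\frac{\log Q}{\log T},\qquad \omega(t):=e^{i\pi/4}\Big(\frac t{2\pi e}\Big)^{-it},\qquad \cS(f):=\sum_\gamma w(\gamma/T)f(\gamma),
\]
where the sum is on the zeros of $\cL$. In case (I) we assume $\nu\le2\sqrt{\log T}$, and \emph{all estimates are uniform in the field} subject to this condition. In case (II) the character is fixed. A quantity is \emph{negligible} if it is $O(T^{-A})$, where $A$ can be fixed as large as we please. For $j=0,1,2$ let
\[
J_j(y):=\int w(t/T)\omega(t)^jy^{it}\dd t,\qquad J_j^*(y):=\int w(t/T)\omega(t)^jy^{it}\Omega(t)\dd t .
\]

\begin{lemma}\label{lem:explicit}
For $T^{-3}\le y\le T^3$ we have, up to a negligible error,
\[
2\pi\cS(\omega^jy^{it})=J_j^*(y)-\sum_{k\le T^{10}}\frac{\Lambda_\cL(k)J_j(y/k)+\overline{\Lambda_\cL(k)}J_j(yk)}{\sqrt k}.
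\]
\end{lemma}
\begin{proof}
Let $h(t):=w(t/T)\omega(t)^jy^{it}$. For $|\xi|\ge10\log T$ the phase in $\hat h(\xi)$ has derivative of size $\gg|\xi|$. Repeated integration by parts shows that $\hat h$ and its first two derivatives are $O(T^{-A}\xi^{-2})$ there. Fix a smooth $\Phi$ equal to $1$ on $[-10,10]$ and supported in $[-11,11]$, and define $h_1$ by $\hat h_1(\xi)=\hat h(\xi)\Phi(\xi/\log T)$. Then $h-h_1\ll T^{-A}(1+t^2)^{-1}$ on the real line, which contains all the $\gamma$.

Apply \eqref{eq:weil} to $h_1$. The terms with $k>T^{10}$ are negligible. So are the polar terms
\[
2\pi h_1(\pm i/2)=\int h(t)\int\Phi(\xi/\log T)e^{\mp\xi/2-it\xi}\dd\xi\dd t,
\]
by repeated integration by parts in $\xi$, because $t\ge T$.
\end{proof}

\begin{lemma}\label{lem:phase}
$J_0(y)$ is negligible if $|\log y|\ge T^{-9/10}$. For $j=1,2$ and $y>0$ we have, up to a negligible error,
\[
J_j(y)=\sqrt T\,e(jy^{1/j})\,V_j(2\pi y^{1/j}/T),
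\]
where $V_j$ is supported in $[1,2]$ and each of its derivatives is bounded independently of $T$. The same statements hold for $J_j^*/(\nu\log T)$, with other functions $V_j$. For $J_1$ one has $V_1(z)=\sqrt{2\pi z}\,w(z)+O(1/T)$.
\end{lemma}
\begin{proof}
For $J_0$ integrate by parts. For $j\ge1$ put $t_0:=2\pi y^{1/j}$. Then
\[
J_j(y)=e^{ij\pi/4}\,t_0\int w(t_0\tau/T)\,e^{ijt_0(\tau-\tau\log\tau)}\dd\tau .
\]
If $t_0/T\notin[1/2,4]$ this is negligible, again by parts. Otherwise use the stationary phase expansion at $\tau=1$. Its leading term is $e^{ijt_0}\sqrt{2\pi t_0/j}\,w(t_0/T)$. The later terms carry further powers of $1/t_0$, and involve $w$ only through its derivatives at $t_0/T$. The argument applies to $J_j^*$ because the weight $w(z)\Omega(Tz)/(\nu\log T)$ has bounded derivatives.
\end{proof}

\subsection{Two mean values on zeros}
Let $\cR\subseteq(0,\frac12)\times(0,\frac14)$ be a measurable set of points $(u,v)$. Let $\mathrm{row}(v)$ and $\mathrm{col}(u)$ be the lengths of its horizontal and vertical sections, and put
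\[
a(\cR):=\text{area of }\cR,\qquad b(\cR):=\int\mathrm{row}(v)^2\dd v-\int\mathrm{col}(u)^2\dd u .
\]
Note that $|b(\cR)|\le a(\cR)/2$.

Now fix such an $\cR$ which is a finite union of closed rectangles with sides parallel to the axes. Let $\cR_T$ be the set of pairs of integers $(m,d)=(T^u,T^v)$ with $(u,v)\in\cR$. We define
\begin{equation}\label{eq:P}
P(t):=\sum_{(m,d)\in\cR_T}\frac{c(m,d)}{\sqrt{md}}\Big(\frac d{qm}\Big)^{it},\qquad
c(m,d):=\frac q{\varphi(q)}\,\frac{\mu(m)m}{\varphi(m)}\,\chi(m)\bar\chi(d)\,\mathbf 1_{\gcd(m,d)=1}.
\end{equation}
Thus $c(m,d)\ll\log\log T$. For $m,M,D\le T$ we have the elementary estimates
\[
\sum_{\substack{d\le D\\ \gcd(d,qm)=1}}\frac1d=\frac{\varphi(qm)}{qm}\log D+O((\log\log T)^2),\qquad
\sum_{\substack{m\le M\\ \gcd(m,q)=1}}\frac{\mu^2(m)}{\varphi(m)}=\frac{\varphi(q)}q\log M+O(1).
\]
They give $\sum_{m\le M,\,d\le D}|c(m,d)|^2/(md)=\log M\log D+o(\log^2T)$. Consequently, for every fixed Riemann integrable $f$,
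\begin{equation}\label{eq:equi}
\sum_{(m,d)\in\cR_T}\frac{|c(m,d)|^2}{md}f\Big(\frac{\log m}{\log T},\frac{\log d}{\log T}\Big)=\Big(\iint_\cR f+o(1)\Big)\log^2T .
\end{equation}

\begin{lemma}\label{lem:square}
We have $\displaystyle\cS(|P|^2)=\frac{T\log^3T}{2\pi}\big(\nu a(\cR)+b(\cR)+o(\nu)\big)$.
\end{lemma}
\begin{proof}
We first note that, for all $y\ge1$,
\begin{equation}\label{eq:mertens}
\sum_{p\le y}\frac{\Lambda_\cL(p)\bar\chi(p)}p=\log y+O(n\log\log T).
\end{equation}
In case (II) this is Mertens' theorem. In case (I) it is trivial for $y\le\log^{10}T$. For larger $y$, \eqref{eq:GM} applied to the trivial extension of $\E$ gives $\sum_{k\le y}\Lambda_\cL(k)=y+O(y^{3/4})$, and \eqref{eq:mertens} follows by partial summation.

Expand $|P|^2$ and apply Lemma~\ref{lem:explicit} with $j=0$ and $y=dm'/(md')$. Since $dm'$ and $md'$ are at most $T^{3/4}$, Lemma~\ref{lem:phase} leaves only the terms in which the argument of $J_0$ or $J_0^*$ equals $1$. The fractions $d/m$ are reduced and $J_0^*(1)=T(\nu\log T+O(n))$. Hence, by \eqref{eq:equi},
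\[
2\pi\cS(|P|^2)=\nu T\log^3T\,(a(\cR)+o(1))-2T\Ree B,\qquad
B:=\sum_{dm'=kmd'}\frac{\Lambda_\cL(k)c(m,d)\overline{c(m',d')}}{\sqrt{kmdm'd'}} .
\]
In $B$ we must have $d=k_1d'$ and $m'=k_2m$ with $k_1k_2=k$, so the denominator is $kmd'$. Since $k_2$ is squarefree, the proper prime powers $k$ contribute $O(n(\log T\log\log T)^2)$. For $k=p$ there are two kinds of terms:
\begin{align*}
c(m,d)\overline{c(pm,d)}&=-\tfrac p{p-1}\,\bar\chi(p)\,|c(m,d)|^2\,\mathbf 1_{p\nmid md},\\
c(m,pd')\overline{c(m,d')}&=\bar\chi(p)\,|c(m,d')|^2\,\mathbf 1_{p\nmid m}.
\end{align*}
As $\sum_{p\mid md}(\log p)/p\ll\log\log T$, we may drop the indicators and the factor $p/(p-1)$ at a cost $o(\nu\log^3T)$.

Now sum over $p$ by \eqref{eq:mertens}. For the first kind, with $(m,d)=(T^u,T^v)$, this gives $\log T$ times the length of $\{u'>u:(u',v)\in\cR\}$, up to $O(n\log\log T)$. The integral of this length over $\cR$ is $\frac12\int\mathrm{row}^2$. The second kind gives $\frac12\int\mathrm{col}^2$ in the same way, with the opposite sign. By \eqref{eq:equi}, $B=(-\frac12b(\cR)+o(\nu))\log^3T$.
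\end{proof}

\begin{lemma}\label{lem:corr}
With $\tau$ denoting the Gauss sum, we have
\[
\cS(\omega P)=-\frac{\tau(\bar\chi)}{\sqrt q}\,\frac{T\log^2T}{2\pi}\big(a(\cR)+o(1)\big).
\]
\end{lemma}
\begin{proof}
Since $\cR$ is compact, $m\le T^{1/2-\eta}$ on $\cR_T$ for some $\eta>0$. Apply Lemmas~\ref{lem:explicit} and~\ref{lem:phase} with $j=1$ and $y=d/(qm)\le T^{1/4}$. Only the terms $J_1(yk)$ with $k\asymp Tm/d$ matter, and we get
\[
\cS(\omega P)=-\frac1{\sqrt q}\sum_{(m,d)\in\cR_T}\frac{c(m,d)}m\sum_k\overline{\Lambda_\cL(k)}\,e\Big(\frac{kd}{qm}\Big)w\Big(\frac{2\pi kd}{qmT}\Big)+O(T^{1/2+\eps}).
\]
The terms with $\gcd(k,qm)>1$ fit in the error. For the others write
\[
e\Big(\frac{kd}{qm}\Big)=\frac1{\varphi(qm)}\sum_{\xi\bmod qm}\tau(\bar\xi)\xi(kd).
\]
Let $\tilde w$ be the Mellin transform of $w$, so that $\tilde w(1)=1$. For each $\xi$ the sum on $k$ becomes
\[
\frac1{2\pi i}\int_{\Ree z=2}\tilde w(z)\Big(\frac{qmT}{2\pi d}\Big)^zD_\xi(z)\dd z,\qquad D_\xi(z):=\sum_k\frac{\overline{\Lambda_\cL(k)}\xi(k)}{k^z}.
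\]
Up to the Euler factors above $qm$, $-D_\xi$ is the logarithmic derivative of a Hecke $L$-function of degree $n$ and conductor at most $Q(qm)^n$. By GRH we may move to $\Ree z=\frac12+\eps$, where $D_\xi(z)\ll T^\eps\log(|z|+2)$. We cross at most a simple pole of $D_\xi$ at $z=1$, with residue $1$.

On the new line, Cauchy's inequality and the orthogonality of characters give, for each $m$,
\[
\sum_{\xi\bmod qm}\Big|\sum_{d:\,(m,d)\in\cR_T}\bar\chi(d)\xi(d)d^{-z}\Big|\ll\big(m(m+T^{1/4})\big)^{1/2}.
\]
Since $|\tau(\bar\xi)|\le\sqrt{qm}$, the shifted integrals contribute
\[
\ll T^{1/2+3\eps}\sum_{m\le T^{1/2-\eta}}\big(1+T^{1/8}m^{-1/2}\big)=o(T)
\]
if $\eps$ is small enough. The residues contribute
\[
-\frac{T\sqrt q}{2\pi}\sum_{(m,d)\in\cR_T}\frac{c(m,d)}{d\,\varphi(qm)}\sum_{\xi:\ D_\xi\text{ has a pole at }1}\tau(\bar\xi)\xi(d).
\]
There is a pole when $\xi$ is induced by $\chi$. In that case $\tau(\bar\xi)=\mu(m)\bar\chi(m)\tau(\bar\chi)$, and these terms sum to
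\[
-\frac{\tau(\bar\chi)}{\sqrt q}\,\frac T{2\pi}\sum_{(m,d)\in\cR_T}\frac{|c(m,d)|^2}{md}.
\]
By \eqref{eq:equi} this is the stated main term.

Other poles occur only in case (I). They come from the $\xi$ induced by a non-trivial primitive character of the maximal abelian subfield of $\E$. There are fewer than $n$ such characters. Fix one, of conductor $f$. Then $f\mid m$ and $|\tau(\bar\xi)|\le\sqrt f$. M\"obius inversion gives $\sum_{d\in I}\xi(d)/d\ll\frac m{\varphi(m)}\log f$ for every interval $I$. The contribution of this character is therefore
\[
\ll T\sqrt f\log f\sum_{m\le T,\ f\mid m}\frac{\mu^2(m)m^2}{\varphi(m)^3}\ll T\log T\,\frac{f^{5/2}\log f}{\varphi(f)^3}\ll T\log T .
\]
This suffices, because $n\le2\sqrt{\log T}$.
\end{proof}

\subsection{Bounds for the oscillating sums}
We consider sums $\Sigma$ over dyadic boxes, with coefficients $O(T^\eps)$ and a monomial phase of order of magnitude $T$ on the box. The \emph{size} $N$ of $\Sigma$ is the product of the lengths of the sides. Given a small fixed $\eta>0$, we call $\Sigma$ \emph{good} if $\Sigma\ll T^{-\eta'}\sqrt{TN}$ for some $\eta'>0$ depending only on $\eta$. For instance, the trivial bound shows that $\Sigma$ is good if $N\ll T^{1-\eta}$.

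\begin{lemma}\label{lem:good}
The following sums of this kind are good:
\begin{itemize}
\item[(i)] $\sum\alpha(k)\beta(m,d)e(yd/(km))$ over $k\sim K$, $m\sim M$, $d\sim D$, provided that $K\ll T^{1-\eta}$ and $MD\ll T^{1/2-\eta}$;
\item[(ii)] the sum in \eqref{eq:RS}, provided that $HK\ll T^{1-\eta}$ and $HKM^2\ll T^{2-\eta}$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), apply Cauchy's inequality in $k$ and expand the square. There are $O(T^\eps MD)$ quadruples with $d/m=d'/m'$. For the others, $X:=y|d/m-d'/m'|/K$ satisfies $T/(MD)\ll X\ll T$. So \eqref{eq:vdc} gives
\[
|\Sigma|^2\ll T^\eps K\Big(KMD+(MD)^2\Big(T^{1/2}+\frac{KMD}T\Big)\Big)=T^{1+\eps}N\Big(\frac KT+\frac{MD}{T^{1/2}}+\frac{K(MD)^2}{T^2}\Big).
\]
For (ii), \eqref{eq:RS} with $X\asymp T$ gives
\[
\frac{\Sigma}{\sqrt{TN}}\ll T^\eps\Big(\Big(\frac{HK}T\Big)^{1/4}+\Big(\frac{HKM^2}{T^2}\Big)^{1/4}+\Big(\frac{HK}T\Big)^{1/2}+\Big(\frac{HKM}{T^2}\Big)^{1/2}\Big).\qedhere
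\]
\end{proof}

For $0<s<\frac12$ put $\ell:=\frac12-s$ and
\[
\sigma:=0\ \text{ in case (I)},\qquad\sigma:=\max\Big(0,\min\Big(\frac\ell3,\frac{1-3s}5\Big)\Big)\ \text{ in case (II)}.
\]
Let $\cA_2(s)$ be the open set of $(u,v)$ with $0<u<\frac12$ and $v>0$ which satisfy at least one of
\[
\text{(a)}\ \ s+v<u<\tfrac12-v,\qquad\text{(b)}\ \ s+2v<u,\qquad\text{(c)}\ \ v<\sigma .
\]
Let $\cA_1(s)$ be the part of $\cA_2(s)$ where $u<\frac14+\frac s2$. On both sets $v<\ell/2$.

\begin{lemma}\label{lem:osc}
Let $0<s_0<\frac12$. For $i=1,2$ let $\cR_i\subset\cA_i(s_0)$ be a finite union of closed rectangles as above, and let $P_i$ be the corresponding sum \eqref{eq:P}. Let $x=T^{2+s}$. Uniformly for $s$ in a neighbourhood of $s_0$, the sums
\[
\cS(x^{it}\omega P_1),\qquad\cS(x^{it}\omega P_2),\qquad\cS(x^{it}\omega^2P_1P_2)
\]
are $O(T^{1-\eta'})$ for some $\eta'>0$.
\end{lemma}
\begin{proof}
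By compactness there is $\eta>0$ such that, for $s$ near $s_0$, each point of $\cR_i$ lies in $\cA_i(s)$ with a margin $10\eta$ in the relevant inequalities.

\step{Step 1: separation of variables}
Split the range of summation of $P_i$ into boundedly many products of intervals. Write $\mathbf 1_{\gcd(m,d)=1}=\sum_{r\mid m,\,r\mid d}\mu(r)$, replace $(m,d)$ by $(rm,rd)$, and split dyadically. Then $P_i$ is a linear combination, with coefficients of total modulus $O(\log^3T)$, of sums
\[
\sum_{m\sim M}\sum_{d\sim D}\frac{\alpha(m)\beta(d)}{\sqrt{md}}\Big(\frac d{qm}\Big)^{it},\qquad\alpha,\beta\ll T^\eps .
\]
In each of them $M\ll T^u$, $D\ll T^v$ and $M/D\asymp T^{u-v}$ for some $(u,v)\in\cR_i$.

Apply Lemmas~\ref{lem:explicit} and~\ref{lem:phase}, and split the variable $k$ dyadically (in Step~3, its factors instead). We are left with expressions $\sqrt{T/N}\,\Sigma$. Here $\Sigma$ is a sum of size $N$ of the kind described above, with an additional smooth weight $V_j$ which is a function of the phase. The phase is a monomial, so Mellin inversion absorbs this weight into the coefficients of the single variables at a cost $O(1)$. It is enough to prove that every $\Sigma$ is good.

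\step{Step 2: the linear sums under (a) or (b)}
In $\cS(x^{it}\omega P_i)$ we have $y=xd/(qm)\gg T^{3/2}$, so only the terms $J_1(y/k)$ matter. The phase is $xd/(qkm)$, the coefficient of $k$ is $\Lambda_\cL(k)$, and
\[
k\asymp K:=T^{1+s}D/M\asymp T^{1+s+v-u}.
\]
Under (a), Lemma~\ref{lem:good}(i) applies. Under (b) we have $DK\ll T^{1-\eta}$ and $M^2\ll T$, so Lemma~\ref{lem:good}(ii) applies with $h=d$.

\step{Step 3: the linear sums under (c)}
We are now in case (II), so $\Lambda_\cL=\chi\Lambda$. Write $D=T^\delta$. Then $km\asymp T^{1+s+\delta}$ and
\[
s+3\delta\le\tfrac12-3\eta,\qquad3s+5\delta\le1-3\eta,\qquad\text{hence}\quad s+\delta\le\tfrac13-\eta .
\]
Suppose that the variables which make up $km$ can be put in two groups, whose products have orders $N_1\ge N_2\gg T^{1/3}$. We claim that the sum is then good. Indeed $N_1\ll T^{1-\eta}$, so Lemma~\ref{lem:good}(i) applies if $N_2D\le T^{1/2-\eta}$. Otherwise
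\[
N_1D\asymp\frac{T^{1+s+3\delta}}{N_2D}\ll T^{1-\eta},\qquad N_1DN_2^2\le D(N_1N_2)^{3/2}\ll T^{(3+3s+5\delta)/2}\le T^{2-\eta},
\]
and Lemma~\ref{lem:good}(ii) applies. In particular, the sum is good whenever some subproduct has order between $T^{1/3}$ and $T^{2/3}$.

This settles the case $M\ge T^{1/3}$. If $M<T^{1/3}$, then $k\gg T^{2/3}$ and we use \eqref{eq:vaughan} with $Y=T^{1/3}$. The last term there has two factors larger than $Y$, so the claim covers it. In the other two terms $k=k_1k_2l$ with $k_1,k_2\le Y$, and the coefficient of $l$ is $\chi(l)$ or $\chi(l)\log l$. If $k_1k_2m$ has order at least $T^{1/3}$, then some subproduct has order between $T^{1/3}$ and $T^{2/3}$.

In the remaining case $l\sim N_0\gg T^{2/3+s+\delta}$. Here we keep the smooth weight and sum over $l$ by \eqref{eq:vdc} and partial summation. Since $N\asymp T^{1+s+2\delta}\le T^{3/2}$, we get
\[
\Sigma\ll T^\eps\frac N{N_0}\Big(T^{1/2}+\frac{N_0}T\Big)\ll T^{\eps-1/6}\sqrt{TN}.
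\]

\step{Step 4: the quadratic sum}
Now $y=xd_1d_2/(q^2m_1m_2)$. In the terms $J_2(y/k)$ we have $km_1m_2\asymp T^sd_1d_2$, and the same holds with $k=1$ in the term $J_2^*(y)$. Thus $N\asymp T^s(D_1D_2)^2\ll T^{s+2\ell-\eta}\le T^{1-\eta}$, and these sums are trivially good.

In the terms $J_2(yk)$ put $h:=kd_1d_2$, so that $h\asymp H:=M_1M_2T^{-s}$. The phase is $2q^{-1}x^{1/2}h^{1/2}m_1^{-1/2}m_2^{-1/2}$. Since $M_1\ll T^{1/4+s/2-\eta}$ and $M_2\ll T^{1/2}$, we have $HM_1\ll T^{1-\eta}$ and $HM_1M_2^2\ll T^{2-\eta}$. Lemma~\ref{lem:good}(ii) applies with the variables $h,m_1,m_2$.
\end{proof}

\section{A parametric result}\label{sec:4}
Write $a_i:=a(\cA_i(s))$ and $b_i:=b(\cA_i(s))$, and set
\[
\Gamma(s,\nu):=\frac12\Big(\frac{a_1^2}{\nu a_1+b_1}+\frac{a_2^2}{\nu a_2+b_2}\Big).
\]
In the coordinate $u'=u-s\in(-s,\ell)$, the set $\cA_2(s)$ is the region under the graph of $\max(\sigma,\min(u',\ell-u'),u'/2)$, and $\cA_1(s)$ is its part with $u'<\ell/2$. Since $\sigma\le\ell/3$, a direct integration gives
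\begin{equation}\label{eq:ab}
a_1=\frac{\ell^2}8+p_0,\qquad b_1=p_1,\qquad a_2=\frac{\ell^2}3+p_0,\qquad b_2=\frac{7\ell^3}{54}+p_2,
\end{equation}
where
\[
p_0:=s\sigma+\frac{\sigma^2}2,\qquad p_1:=\frac{s\sigma}2+\sigma^2\Big(\frac\ell2-s-\sigma\Big),\qquad p_2:=(s-s^2)\sigma+\sigma^2(\ell-s-\sigma).
\]

\begin{theorem}\label{th:4.1}
(GRH) Let $x=T^{2+s}$. Uniformly for $s$ in compact subsets of $(0,\frac12)$,
\[
|\cS(x^{it})|\le\cS(1)-\frac{T\log T}{2\pi}\Big(\Gamma(s,\nu)+o\Big(\frac1\nu\Big)\Big).
\]
\end{theorem}
\begin{proof}
Take $s_0$, $\cR_i$ and $P_i$ as in Lemma~\ref{lem:osc}, with $a(\cR_i)>0$, and define
\[
F_i:=-\lambda_i\frac{\sqrt q}{\tau(\bar\chi)}\,\frac{\omega P_i}{\log T},\qquad\lambda_i:=\frac{a(\cR_i)}{\nu a(\cR_i)+b(\cR_i)}\asymp\frac1\nu .
\]
For $s$ near $s_0$, Lemma~\ref{lem:osc} gives
\[
\cS(x^{it})=\cS\big(x^{it}(1-F_1)(1-F_2)\big)+O(T^{1-\eta'}).
\]
Since $w\ge0$, it follows that
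\[
|\cS(x^{it})|\le\tfrac12\cS(|1-F_1|^2)+\tfrac12\cS(|1-F_2|^2)+O(T^{1-\eta'}).
\]
By Lemmas~\ref{lem:square} and~\ref{lem:corr},
\begin{align*}
\cS(|1-F_i|^2)&=\cS(1)-\frac{T\log T}{2\pi}\Big(2\lambda_ia(\cR_i)-\lambda_i^2\big(\nu a(\cR_i)+b(\cR_i)\big)+o(1/\nu)\Big)\\
&=\cS(1)-\frac{T\log T}{2\pi\nu}\Big(\frac{a(\cR_i)^2}{a(\cR_i)+b(\cR_i)/\nu}+o(1)\Big).
\end{align*}
The function $a^2/(a+b/\nu)$ is Lipschitz on $|b|\le a/2$, uniformly for $\nu\ge1$. As $\cR_i$ exhausts $\cA_i(s_0)$, the numbers $a(\cR_i)$ and $b(\cR_i)$ tend to the values of $a_i$ and $b_i$ at $s_0$. Moreover, $a_i$ and $b_i$ are continuous in $s$. So, given $\eps>0$, the claim holds with $-\eps/\nu$ in place of $o(1/\nu)$ for large $T$ and $s$ near $s_0$. A compact set is covered by finitely many such neighbourhoods.
\end{proof}

Let $\mathrm d\mathfrak m(s):=8(2+s)^{-3}\dd s$ on $[0,\frac12]$. For the zeros of $\cL$, we measure the gain over the triangle inequality by
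\[
\mathcal D_\cL(x):=\sum_{1<|\gamma|\le T_0}\frac1{|\gamma|}-\Big|\sum_{1<|\gamma|\le T_0}\frac{x^{i\gamma}}\gamma\Big| .
\]

\begin{corollary}\label{cor:4.2}
Let $\bar\nu:=\nu_\E$ in case (I), where we assume $\nu_\E\le\sqrt{\log x}$, and let $\bar\nu:=1$ in case (II). As $x\to\infty$,
\[
\mathcal D_\cL(x)\ge\frac{\log^2x}{8\pi}\Big(\int\Gamma(s,\bar\nu)\dd\mathfrak m(s)+o\Big(\frac1{\bar\nu}\Big)\Big).
\]
In case (I) the estimate is uniform in $\E$.
\end{corollary}
\begin{proof}
Fix a small $\eps>0$ and let $I$ be the interval of the $T=x^{1/(2+s)}$ with $\eps\le s\le\frac12-\eps$. For $T\in I$ we have $\nu\le\bar\nu\le2\sqrt{\log T}$ in case (I), and $\nu=1+o(1)$ in case (II).

Put $\Theta(t):=\int_Iw(t/T)T^{-2}\dd T$ for $t>0$. The same integral over $(0,\infty)$ equals $1/t$, so $0\le\Theta(t)\le1/t$. For large $x$, $\Theta$ is supported in $(1,T_0]$. Write $1/\gamma=(1/\gamma-\Theta(\gamma))+\Theta(\gamma)$ and bound the first part trivially. This gives
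\[
\sum_{1<\gamma\le T_0}\frac1\gamma-\Big|\sum_{1<\gamma\le T_0}\frac{x^{i\gamma}}\gamma\Big|\ge\int_I\big(\cS(1)-|\cS(x^{it})|\big)\frac{\dd T}{T^2}.
\]
Insert Theorem~\ref{th:4.1}, and note that $\Gamma$ decreases with $\nu$. Under the change of variable from $T$ to $s$, the measure $\frac{\log T}{2\pi}\frac{\mathrm dT}T$ becomes $\frac{\log^2x}{16\pi}\dd\mathfrak m(s)$. The negative ordinates give the same amount, because their opposites are the positive ordinates for $\overline{\cL(\bar z)}$. Since $\Gamma(s,\bar\nu)\ll1/\bar\nu$, the claim follows on letting $\eps\to0$.
\end{proof}

\section{Proof of Theorems~\ref{th:1.1} and~\ref{th:1.2}}\label{sec:5}
\subsection{Arbitrary extensions}
The zeros of $\zeta_\E$ form a part of $Z$ on which $\theta_\rho=1$. We bound the contribution of the other zeros trivially. Lemma~\ref{lem:reduce} then gives
\begin{equation}\label{eq:final}
\frac{|\cE(x)|}{\sqrt x}\le\frac{\log x}{2\pi}\log\Delta_\L+\frac{\log^2x}{8\pi}n_\L-W-\mathcal D_{\zeta_\E}(x)
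\end{equation}
as soon as $x$ exceeds an absolute constant. Note that $\mathcal D_{\zeta_\E}(x)\ge0$.

\step{Step 1: large fields}
Suppose $\nu_\E>\sqrt{\log x}$. Then $3W\ge\nu_\E\log x>(\log^2x)/\nu_\E$, so the term $-W$ in \eqref{eq:final} already gives the claim.

\step{Step 2: small fields}
Suppose $\nu_\E\le\sqrt{\log x}$. In case (I) we have $p_0=p_1=p_2=0$. For $\nu\ge1$ and $\ell\le\frac12$, \eqref{eq:ab} gives
\[
\Gamma(s,\nu)=\frac{\ell^2}2\Big(\frac1{8\nu}+\frac1{3\nu+7\ell/6}\Big)\ge\frac{\ell^2}{2\nu}\Big(\frac18+\frac{12}{43}\Big)\ge\frac{\ell^2}{5\nu}.
\]
Moreover $\int\ell^2\dd\mathfrak m=8\log\frac54-\frac74>0.035$. By Corollary~\ref{cor:4.2},
\[
\mathcal D_{\zeta_\E}(x)\ge\frac{\log^2x}{8\pi}\cdot\frac{0.007+o(1)}{\nu_\E}
\]
uniformly in $\E$. Since $0.007>1/150$, Theorem~\ref{th:1.1} follows from \eqref{eq:final}.\qed

\subsection{Galois or solvable fixed field}
\step{Step 1: splitting off the Dirichlet $L$-functions}
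We need a twisted form of Dedekind's conjecture, in the manner of Murty and Raghuram~\cite{MR}. Let $\L^{\rm ab}$ be the maximal abelian subfield of $\L$, and let $\mathcal X$ be its group of characters, identified with primitive Dirichlet characters. Restriction defines a homomorphism $\chi\mapsto\phi_\chi$ from $\mathcal X$ to the characters of $\Gal(\L/\E)$. Its kernel $\mathcal X_0$ is the group of characters of $\E_0:=\E\cap\L^{\rm ab}$.

Let $\Pi$ be the permutation character attached to $\E/\E_0$. In terms of Artin $L$-functions over $\E_0$,
\[
L(z,\phi_\chi)=L\big(z,\chi|_{\E_0}\otimes(\Pi-1)\big)\prod_{\chi'\in\chi\mathcal X_0}L(z,\chi').
\]
The extension $\E/\E_0$ is Galois or has a solvable Galois closure, so \eqref{eq:brauer} applies to $\Pi-1$. A twist of a monomial character by a linear character is monomial, and its $L$-function is a Hecke $L$-function. Hence the first factor on the right has no pole in $0<\Ree z<1$.

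Therefore $Z$ contains disjoint copies of the multisets of non-trivial zeros of the $n_\L^{\rm ab}$ functions $L(z,\chi)$, $\chi\in\mathcal X$, and $\theta_\rho$ is constant on each copy. By Lemma~\ref{lem:reduce},
\[
\frac{|\cE(x)|}{\sqrt x}\le\frac{\log^2x}{8\pi}n_\L-\sum_{\chi\in\mathcal X}\mathcal D_{L(\cdot,\chi)}(x)+O_\L(\log x).
\]

\step{Step 2: the constant}
In case (II), Cauchy's inequality and the values \eqref{eq:values} computed in the appendix give
\[
\int\Gamma(s,1)\dd\mathfrak m\ge\frac12\sum_{i=1}^2\frac{(\int a_i\dd\mathfrak m)^2}{\int(a_i+b_i)\dd\mathfrak m}
>\frac12\Big(\frac{0.0089^2}{0.01029}+\frac{0.01622^2}{0.02103}\Big)>0.0101 .
\]
By Corollary~\ref{cor:4.2}, $\mathcal D_{L(\cdot,\chi)}(x)\ge\frac{0.0101}{8\pi}\log^2x$ for every $\chi\in\mathcal X$ and all large $x$. This proves Theorem~\ref{th:1.2}.\qed

\section{Proof of Corollary~\ref{cor:1.3}}\label{sec:6}
Let $\vartheta_C(x)$ be the part of $\psi_C(x)$ which comes from the primes, and put $\cE_1(x):=\frac{|G|}{|C|}\vartheta_C(x)-x$. Since $\psi_C(x)-\vartheta_C(x)\ll n_\K\sqrt x$, the two theorems give
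\[
|\cE_1(x)|\le\Big(\frac{n_\L-\kappa}{8\pi}+o(1)\Big)\sqrt x\log^2x
\]
for fixed $\L$. By partial summation,
\[
\frac{|G|}{|C|}\pi_C(x)-\int_2^x\frac{\dd y}{\log y}=\frac{\cE_1(x)}{\log x}+\int_2^x\frac{\cE_1(y)}{y\log^2y}\dd y+\frac2{\log2}.
\]
The last integral is $O_\L(\sqrt x)$, and the claim follows.\qed

\appendix
\section{The integrals in case (II)}
In case (II) we have $\sigma=\ell/3$ on $[0,\frac18]$, $\sigma=(1-3s)/5$ on $[\frac18,\frac13]$, and $\sigma=0$ on $[\frac13,\frac12]$. The functions $p_j$ in \eqref{eq:ab} vanish on the last interval, and on the other two they are as follows.
\[
\begin{array}{c|cc}
\toprule
&[0,\frac18]&[\frac18,\frac13]\\
\midrule
p_0&(1+8s-20s^2)/72&(1+4s-21s^2)/50\\
p_1&(1+18s-12s^2-56s^3)/432&(1+26s-33s^2-162s^3)/500\\
p_2&(1+9s-30s^2+16s^3)/108&(3+18s-89s^2+24s^3)/250\\
\bottomrule
\end{array}
\]
The moments $\int s^j\dd\mathfrak m$ are elementary. Rounded to seven decimals, they are
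\[
\begin{array}{c|cccc}
\toprule
&j=0&j=1&j=2&j=3\\
\midrule
{[0,1/8]}&0.1141869&0.0069204&0.0005679&0.0000528\\
{[1/8,1/3]}&0.1511193&0.0338959&0.0081477&0.0020752\\
{[0,1/2]}&0.3600000&0.0800000&0.0251484&0.0091095\\
\bottomrule
\end{array}
\]
Hence, with errors smaller than $10^{-6}$,
\begin{equation}\label{eq:values}
\begin{aligned}
\int a_1\dd\mathfrak m&\approx0.008903,&\qquad\int b_1\dd\mathfrak m&\approx0.001385,\\
\int a_2\dd\mathfrak m&\approx0.016225,&\qquad\int b_2\dd\mathfrak m&\approx0.004801 .
\end{aligned}
\end{equation}

\end{document}
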